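\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\eps}{\varepsilon}

\title{Saturation for Complete Multipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The saturation number $\sat(n,F)$ is the least number of edges in a maximal $F$-free graph on $n$ vertices. We prove that for every complete multipartite graph $F$ there are constants $\alpha$ and $\gamma$ such that $\sat(n,F)=\lfloor \alpha n-\gamma\rfloor$ for all large $n$. When the two largest parts of $F$ have the same size, the best general estimate had an error term of order $n^{3/4}$. We also show that
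\[
\sat(n,K_{3,3})=3n-9
\]
for large $n$, and we find the saturation number of $K_{2,\dots,2}$ for large $n$. This confirms, for all large orders, a conjecture of Huang, Lei, Shi and Zhang and a conjecture of Gould and Schmitt.
\end{abstract}

\section{Introduction}

A graph $G$ is \emph{$F$-saturated} if it has no subgraph isomorphic to $F$, while joining any two non-adjacent vertices of $G$ produces one. The largest size of such a graph on $n$ vertices is the Tur\'an number of $F$. The smallest is the \emph{saturation number} $\sat(n,F)$, whose study began with Erd\H os, Hajnal and Moon~\cite{EHM}. K\'aszonyi and Tuza~\cite{KT} showed that $\sat(n,F)=O(n)$ for every $F$. Little more can be said in general, since $\sat(n,F)/n$ need not converge~\cite{Tuza}. We refer to~\cite{survey} for a survey.

\subsection{Saturation for Complete Multipartite Graphs}

Throughout, $F=K_{s_1,\dots,s_r}$, where $r\geq2$ and $1\leq s_1\leq\dots\leq s_r$. We put
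\[
t=s_r,\qquad m=|V(F)|,\qquad p=m-t-1,\qquad \alpha=p+\frac{t-1}{2}.
\]
Exact saturation numbers are known for few of these graphs. For large $n$, the known cases include:
\begin{itemize}
\item cliques~\cite{EHM}, stars~\cite{KT}, and more generally $K_{1,\dots,1,t}$~\cite{CFG},
\item $\sat(n,K_{2,2})=\lfloor (3n-5)/2\rfloor$, due to Ollmann~\cite{O},
\item $\sat(n,K_{2,3})=2n-3$, due to Chen~\cite{C}, after an asymptotic result of Pikhurko and Schmitt~\cite{PS}.
\end{itemize}
The main general result is that of Bohman, Fonoberova and Pikhurko~\cite{BFP}, who proved that
\[
\sat(n,F)=\alpha n+O(n^{3/4}).
\]
They reduced the error to $O(1)$ when $s_r>s_{r-1}$. This leaves out all balanced graphs, and two balanced cases have been the subject of exact conjectures.

Huang, Lei, Shi and Zhang~\cite{HLSZ} proved that $\sat(n,K_{3,3})\leq 3n-9$ for $n\geq9$ and conjectured equality. They obtained the matching lower bound under assumptions on the minimum degree. Gould and Schmitt~\cite{GS} considered $K_2^r$, the complete $r$-partite graph with parts of size two. They found the least size of a $K_2^r$-saturated graph of minimum degree $2r-3$, and conjectured that the degree assumption can be dropped.

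\subsection{Main Results}

Our first result applies to all complete multipartite graphs.

\begin{theorem}\label{general}
For every $F=K_{s_1,\dots,s_r}$ there is a constant $\gamma$ such that $\sat(n,F)=\lfloor\alpha n-\gamma\rfloor$ for all large $n$.
\end{theorem}

We then find the constant in the two conjectured cases.

\begin{theorem}\label{k33}
For all large $n$, we have $\sat(n,K_{3,3})=3n-9$.
\end{theorem}

\begin{theorem}\label{party}
For every $r\geq3$ and all large $n$,
\[
\sat(n,K_2^r)=\left\lceil\frac{(4r-5)n-4r^2+6r-1}{2}\right\rceil .
\]
\end{theorem}

The thresholds on $n$ come from Ramsey's theorem, so the two conjectures remain open for small $n$. We do not determine $\gamma$ for general $F$.

Our starting point is the \textbf{asymptotic discharging} used by English, Kostochka and Zirlin~\cite{EKZ} for the loose triangle. In that method a few vertices of high degree give all their charge to the others, and vertices that behave badly are collected in garbage sets of size $o(n)$. Here we arrange for the garbage to have bounded size. Testing saturation on two distant vertices of low degree is also central in~\cite{BFP}, and our greedy construction of a bounded set is in the spirit of Day's work~\cite{D} on clique saturation.

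Section~\ref{upper} contains the constructions, and Section~\ref{sketch} outlines the lower bounds. Section~\ref{prelim} describes the sparse saturated graphs and proves Theorem~\ref{general}. Theorem~\ref{party} is proved in Section~\ref{sparty}, and Theorem~\ref{k33} in Sections~\ref{sk33} and~\ref{final}.

\subsection{Notation and Definitions}

We write $d_A(v)$ for the number of neighbors of $v$ in $A$, and $e(A)$ for the number of edges inside $A$. A vertex \emph{misses} each other vertex to which it is not adjacent. Implicit constants depend only on $F$.

Let $F^-$ be obtained from $F$ by deleting a part of size $t$, so that $F^-$ has $p+1$ vertices. A \emph{hub} of $G$ is a set $S$ of $p$ vertices such that $G[S\cup\{x\}]$ contains $F^-$ for every $x\notin S$. Given a hub, $W$ denotes the set of vertices adjacent to all of $S$, and $X=V(G)\setminus(S\cup W)$. We repeatedly use the following fact:
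\begin{equation}\label{hub}
\text{if a vertex outside $S$ has $t$ neighbors in $W$, then $G$ contains $F$.}
\end{equation}

\section{Upper Bounds - Constructions}\label{upper}

The bounds in this section are due to~\cite{KT}, \cite{HLSZ} and~\cite{GS}, respectively. We include the short verifications.

\begin{lemma}\label{crude}
For large $n$, $\sat(n,F)\leq\alpha n$.
\end{lemma}

\begin{proof}
Join a clique $S$ of size $p$ to $n-p$ independent vertices. This graph is $F$-free, since the edges of $F$ cannot be covered by $p$ vertices. Extend it to an $F$-saturated graph $G$. By~\eqref{hub}, $G-S$ has maximum degree at most $t-1$, so $e(G)\leq\alpha n$.
\end{proof}

\begin{construction}\label{c1}
Let $n\geq12$. Join two non-adjacent vertices $a,b$ to every vertex of the disjoint union of a cycle $w_1w_2w_3w_4$, a cycle of length $n-9$ and a single vertex. Add a vertex $x$ adjacent to $w_1,w_3$ and a vertex $x'$ adjacent to $w_2,w_4$.
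\end{construction}

\begin{construction}\label{c2}
Let $r\geq3$, $p=2r-3$ and $n\geq2p+2$. Join a clique $S$ of size $p$ to a set $W$ of $n-2p$ vertices, and place a maximum matching on $W$. Fix a matched vertex $w$. For each $a\in S$ add a vertex $x_a$ with neighborhood $(S\setminus\{a\})\cup\{w\}$.
\end{construction}

\begin{lemma}\label{constructions}
The graph in Construction~\ref{c1} is $K_{3,3}$-saturated, and the graph in Construction~\ref{c2} is $K_2^r$-saturated. Their sizes are those in Theorems~\ref{k33} and~\ref{party}.
\end{lemma}

\begin{proof}
The sizes are $3n-9$ and $\binom p2+p(n-p)+\lfloor n/2\rfloor-p$, as required. In both graphs,~\eqref{hub} handles the non-edges inside $W$ and those between $X$ and $W$, where $S=\{a,b\}$ in the first graph.

In Construction~\ref{c1}, a copy of $K_{3,3}$ avoids $x$ and $x'$, which have degree $2$. It cannot have $a$ and $b$ on opposite sides, so some vertex of $W$ has three neighbors in $W$. This is false, so there is no copy. Adding an edge from $\{a,b,x'\}$ to a different vertex of $\{a,b,x\}$ extends $w_1w_2w_3w_4$ to a $K_{3,3}$. This covers the remaining non-edges.

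In Construction~\ref{c2}, a copy of $K_2^r$ is a set of $p+3$ vertices, each missing at most one of the others. Since $G-S$ is a forest, a copy consists of $S$ and three further vertices. These cannot all lie in $W$. But if $x_a$ is one of them, then $x_a$ must be adjacent to the other two, which is impossible. Finally, adding $ax_a$ creates a copy by~\eqref{hub} applied to $w$, and adding $x_ax_b$ creates one on $S\cup\{x_a,x_b,w\}$.
\end{proof}

\section{Lower Bound: Proof Sketch}\label{sketch}

We give each edge one unit of charge and aim to bring charge $\alpha$ to all but boundedly many vertices.

\subsection{A rule that loses too much}

It is natural to fix a threshold $\ell$ and let the vertices of degree above $\ell$ give away all their charge. There may be $\Omega(n/\ell)$ such vertices, while the bound on the number of badly behaved low vertices grows with $\ell$. No choice of $\ell$ makes both losses bounded. We therefore choose the vertices that give away their charge by a greedy process. The sunflower lemma shows that it stops after boundedly many steps.

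\subsection{Overview of the exact results}

Once the loss is bounded, almost every vertex of an extremal graph has charge exactly $\alpha$. Testing an arbitrary vertex against one of these shows that there is a hub, and that \emph{every} vertex of $X$ has exactly $t-1$ neighbors in $W$. Theorem~\ref{general} follows by attaching new vertices to the hub.

For the exact results it remains to count the edges inside $W$ and inside $X\cup S$. Edges can be saved in $W$, but each pair of deficient vertices of $W$ forces a small configuration in $X\cup S$. For $K_{3,3}$, a second round of discharging shows that these configurations create enough independent cycles to cancel the saving.

\section{Lower Bound: Preliminary Lemmas}\label{prelim}

In this section $G$ is $F$-saturated. If $uv$ is a non-edge, then $G+uv$ contains a copy of $F$ with $u$ and $v$ in different parts. Call these parts $A\ni u$ and $B\ni v$, and let $C$ be the union of the other parts. Writing $A'=A\setminus\{u\}$ and $B'=B\setminus\{v\}$, we have
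\begin{equation}\label{copy}
A'\cup C\subseteq N(v),\qquad B'\cup C\subseteq N(u),\qquad |A'\cup C|\geq p,\qquad |B'\cup C|\geq p.
\end{equation}
Moreover, $|A'\cup C|=p$ only if $|B|=t$.

\begin{lemma}\label{sunflower}
For every $\ell$ there is $M=M(F,\ell)$ with the following property. Among any $M$ pairwise non-adjacent vertices of degree at most $\ell$, there are two that have at least $p$ common neighbors and both have degree at least $m-2$.
\end{lemma}

\begin{proof}
The Erd\H os--Rado sunflower lemma~\cite{ER} states that a long enough sequence of sets of size at most $\ell$ has a long subsequence in which all pairwise intersections coincide. So we may pass to vertices $u_1,\dots,u_h$ of equal degree, with $h$ large, such that $N(u_i)\cap N(u_j)=K$ for all $i\neq j$. Fix an order on each set $N(u_i)\setminus K$.

For $i<j$, apply~\eqref{copy} with $u=u_i$ and $v=u_j$, and note that $C\subseteq K$. If $A'\subseteq K$, then $|K|\geq p$ and $u_i$ is adjacent to all $m-2$ vertices of $A'\cup B'\cup C$, so we are done. The case $B'\subseteq K$ is symmetric.

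Otherwise, for each $i<j$ choose $a\in A'\setminus K$ and $b\in B'\setminus K$. Color $ij$ by the set $C$, the position of $a$ in $N(u_j)\setminus K$, and the position of $b$ in $N(u_i)\setminus K$. By Ramsey's theorem there are $2t$ indices whose pairs all have the same color. The vertices $b$ of the first $t$ indices and the vertices $a$ of the last $t$ form a $K_{t,t}$ that is completely joined to $C$. Hence $G$ contains $F$, a contradiction.
\end{proof}

\begin{lemma}\label{garbage}
There is a set $H$ of $O(1)$ vertices such that every $v\notin H$ with $d(v)\leq2\alpha$ satisfies $d(v)\geq m-2$ and $d_H(v)\geq p$.
\end{lemma}

\begin{proof}
Start with $H=\emptyset$. While some vertex $v$ violates the conclusion, choose it and add $v$ and its neighbors to $H$. The chosen vertices are pairwise non-adjacent. If $M(F,2\alpha)$ vertices were chosen, then the later of the two given by Lemma~\ref{sunflower} would not have violated the conclusion. So the process stops after boundedly many steps.
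\end{proof}

Give each edge charge $1$ and apply the following rules.
\begin{itemize}
\item[(D1)] An edge with exactly one end in $H$ gives its charge to its other end.
\item[(D2)] An edge with no end in $H$ gives $1/2$ to each end.
\end{itemize}
A vertex $v\notin H$ receives $(d(v)+d_H(v))/2$. If $d(v)>2\alpha$, this exceeds $\alpha$. Otherwise it is at least $(m-2+p)/2=\alpha$. Thus
\begin{equation}\label{bounded}
e(G)\geq\alpha(n-|H|)=\alpha n-O(1).
\end{equation}

\begin{lemma}\label{structure}
If $n$ is large and $e(G)\leq\alpha n$, then $G$ has a hub such that $d_W(x)=t-1$ for every $x\in X$.
\end{lemma}

\begin{proof}
The charges are half-integers, and their total excess over $\alpha$ outside $H$ is at most $\alpha|H|$. So $G-H$ has bounded maximum degree, and all but $O(1)$ of its vertices are \emph{tight}, meaning that they have charge exactly $\alpha$. A tight vertex $v$ has $p$ neighbors in $H$ and a set $L(v)$ of $t-1$ other neighbors. Choose $S\subseteq H$ such that the set $T$ of tight vertices $v$ with $N(v)\cap H=S$ has size $\Omega(n)$. All distances below are measured in $G-H$.

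Let $u,v\in T$ be at distance at least $4$, and apply~\eqref{copy}. Then $C\subseteq S$, and $A'$ and $B'$ cannot both contain vertices outside $H$. If $A'\subseteq S$, then $A'\cup C=S$, $|B|=t$ and $B'=L(u)$. The other case is symmetric. So one of $L(u),L(v)$ is completely joined to $S$. We also see that $S$ forms a copy of $F^-$ with any of its common neighbors.

It follows that the vertices $v\in T$ for which $L(v)$ is not completely joined to $S$ are pairwise within distance $3$, so there are $O(1)$ of them. Hence $L(v)\subseteq T$ for all but $O(1)$ vertices $v\in T$. Consequently, for all but $O(1)$ vertices $v\in T$, the ball of radius $2$ around $v$ lies in $T$.

Now let $x\notin S$ miss a vertex of $S$. Choose such a ball containing neither $x$ nor a neighbor of $x$. This is automatic if $x\in H$, and is possible by the degree bound otherwise. Apply~\eqref{copy} to $u=x$ and the center $v$ of the ball. Then $C\subseteq S$. If $A'$ contained some $v'\in L(v)$, then $B'\cup C\subseteq N(x)\cap N(v')\subseteq S$, and $x$ would be adjacent to all of $S$. So $A'\cup C=S$ and $|B|=t$. Thus $G[S\cup\{x\}]$ contains $F^-$, and $B'$ consists of $t-1$ neighbors of $x$ in $W$. Therefore $S$ is a hub, and~\eqref{hub} shows that $x$ has no further neighbor in $W$.
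\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
For fixed $d$ and all large $q$ with $dq$ even, there is a $d$-regular graph on $q$ vertices with girth at least $5$ (see~\cite{B}). Let $Q$ be such a graph with $d=t-1$. If $(t-1)q$ is odd, take instead such a graph on $q-1$ vertices, delete $(t-2)/2$ edges that are far apart, and join a new vertex $z$ to their ends. This gives a graph $Q$ of girth at least $5$ in which $z$ has degree $t-2$ and all other vertices have degree $t-1$.

Let $G$ be an $F$-saturated graph with $\sat(n,F)$ edges, where $n$ is large, and take the hub $S$ from Lemma~\ref{structure}. Add a disjoint copy of $Q$ and join it completely to $S$. Suppose that the new graph contains $F$. The part of this copy outside $S$ is a complete multipartite graph on at least $t+1$ vertices. It is therefore connected, and so lies in $Q$. By the girth condition it is a star with at least $t$ leaves, which is impossible.

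By~\eqref{hub}, the only non-edges that might be added without creating $F$ join $z$ to $W$, and at most one of these can be added. Hence $g(n)=\sat(n,F)-\alpha n$ satisfies, for all large $n$ and $q$,
\[
g(n+q)\leq\begin{cases}g(n)&\text{if $(t-1)q$ is even,}\\ g(n)+1/2&\text{otherwise.}\end{cases}
\]
The values of $g$ are half-integers, and they are bounded below by~\eqref{bounded}. So $g$ is eventually constant on each parity class, and the two constants differ by at most $1/2$. If $-\gamma$ is the larger one, then $\sat(n,F)=\lfloor\alpha n-\gamma\rfloor$ for large $n$.
\end{proof}

\section{Lower Bound: The Graph $K_2^r$}\label{sparty}

Let $F=K_2^r$ with $r\geq3$, so $p=2r-3\geq3$. Let $G$ be $F$-saturated with $\sat(n,F)$ edges, where $n$ is large, and apply Lemma~\ref{structure}. Then $G[W]$ has maximum degree at most $1$. Each $x\in X$ has exactly one neighbor in $W$, its \emph{anchor}. Since $S$ is a hub, $x$ misses exactly one vertex of $S$, its \emph{label}.

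Suppose that $c,c'\in S$ are non-adjacent. As $S$ is a hub, neither of them misses any other vertex of $G$. A copy of $F$ in $G+cc'$ would then give one in $G$ on the same vertices. Hence $S$ is a clique.

Let $I$ and $J$ be the sets of isolated vertices of $G[W]$ and $G[X]$. We have
\[
e(G)=\binom p2+p(n-p)+\frac{n-p-\Delta}{2},\qquad\text{where}\quad\Delta=|I|+|J|-\sum_{x\in X\setminus J}(d_X(x)-1).
\]
The lower bound in Theorem~\ref{party} is thus equivalent to $\Delta\leq p+1$.

In the next two claims, $U$ is the vertex set of a copy of $F$ created by adding a non-edge, and $Z=U\setminus S$. Each vertex of $U$ misses at most one other, and $|Z|=3+|S\setminus U|$.

\begin{claim}\label{special}
For distinct $u,v\in I$, some edge of $G[X]$ has ends with anchors $u$ and $v$.
\end{claim}

\begin{proof}
Add $uv$. No third vertex of $W$ lies in $Z$. Every vertex of $Z\cap X$ misses $u$ or $v$, so its label is outside $U$. Hence $|Z|\geq4$. As $u$ and $v$ each miss at most one vertex of $U$, we get $Z=\{u,v,x,y\}$, where $x$ misses $v$ and $y$ misses $u$. The edge $xy$ is as required.
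\end{proof}

\begin{claim}\label{labels}
If $x,y$ lie in different components of $G[X]$, then one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item they have the same anchor and different labels;
\item they have the same label and adjacent anchors;
\item they share a label or an anchor, and one of them has a neighbor in $X$ with the same anchor as the other.
\end{enumerate}
\end{claim}

\begin{proof}
Add $xy$. Clearly $|Z\cap W|\leq2$. If $Z\cap W=\{w,w'\}$, then as above $Z=\{x,y,w,w'\}$, the anchors of $x,y$ are distinct, and their labels equal the unique vertex of $S\setminus U$. Also $w$ is adjacent to $w'$, so (b) holds.

Now let $|Z\cap W|\leq1$. The complement of a matching on at least four vertices is $2$-connected, so $|Z\cap X|\leq3$. If $Z\cap X=\{x,y\}$, then $S\subseteq U$ and (a) holds. Otherwise $Z\cap X=\{x,y,z\}$, and we may assume that $z$ misses $y$ and is adjacent to $x$. The labels of $y$ and $z$ then lie outside $U$. So $Z=\{x,y,z,w\}$ with $w\in W$, the set $S\setminus U$ is a single vertex $a$, and $y,z$ both have label $a$ and anchor $w$. Since $x$ cannot miss both $w$ and a vertex of $S\cap U$, (c) holds.
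\end{proof}

\begin{proof}[Proof of Theorem~\ref{party}]
Any two vertices of $J$ satisfy (a) or (b). So either all vertices of $J$ have the same anchor and distinct labels, or $|J|\leq2$. In particular $|J|\leq p$, and we are done if $|I|\leq1$.

Let $i=|I|\geq2$. For each pair in $I$, fix an edge as in Claim~\ref{special} and call it \emph{special}. If $|J|\geq3$, then some end of a special edge has an anchor different from that of $J$. It must share its label with every vertex of $J$, which is impossible. So $|J|\leq2$.

Suppose that two special edges are both components of $G[X]$. From each, choose an end whose anchor is not an anchor of the other edge. These two ends violate Claim~\ref{labels}. Thus at least $\binom i2-1$ edges lie in components of $G[X]$ with at least two edges. A component with $e\geq2$ edges contributes at least $e-1\geq e/2$ to the sum in $\Delta$. Therefore
\[
\Delta\leq i+2-\frac12\left(\binom i2-1\right)=4-\frac{(i-2)(i-3)}{4}\leq4\leq p+1.
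\]
Together with Lemma~\ref{constructions}, this proves the theorem.
\end{proof}

\section{Lower Bound: The Graph $K_{3,3}$}\label{sk33}

From now on, $G$ is $K_{3,3}$-saturated with $\sat(n,K_{3,3})$ edges, $n$ is large, and $S=\{a,b\}$ is the hub from Lemma~\ref{structure}. Then $G[W]$ has maximum degree at most $2$. Let $W_1,\dots,W_\pi$ be those of its components that are paths, including single vertices.

Let $\Gamma=G[X\cup S]$, and obtain $\Gamma^\circ$ from $\Gamma$ by identifying $a$ and $b$ to one vertex $s$. An edge $ab$ becomes a loop. No multiple edges arise, since no vertex of $X$ is adjacent to both $a$ and $b$. Let $K_0$ be the component of $\Gamma^\circ$ containing $s$, and call the other components \emph{outer}. For a component $K$, let $\rho(K)=e(K)-|V(K)|+1$ be the dimension of its cycle space. Put
\[
\eps=e(\Gamma)-|X|=\rho(K_0)+\sum_{K\text{ outer}}(\rho(K)-1).
\]
Every vertex of $W$ has two neighbors in $S$, and every vertex of $X$ has two neighbors in $W$. So $e(G)=3n-6-\pi+\eps$, and our goal is to prove
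\begin{equation}\label{goal}
\eps\geq\pi-3.
\end{equation}

\subsection{Classes and links}

For non-adjacent $u,v$, saturation provides disjoint pairs $B\subseteq N(u)$ and $A\subseteq N(v)$ that are completely joined to each other. We call this a \emph{$u,v$-link}.

The \emph{class} $P(x)$ of $x\in X$ is its pair of neighbors in $W$, and $X_P$ is the set of vertices of class $P$. A class is \emph{mixed} if it meets two different paths $W_i$. A \emph{supporter} of $P$ is a common neighbor of its two vertices. The supporters outside $W$ form the set $X_P\cup S$, and a mixed class has no supporter in $W$.

A vertex $x\in X$ \emph{dominates} $P$ if two of its neighbors support $P$. It is \emph{stable} if it dominates $P(x)$, that is, if it has two neighbors in $X_{P(x)}\cup S$. A \emph{pure $P$-cycle} is a cycle of $\Gamma^\circ$, other than the loop, with all its vertices in $X_P\cup\{s\}$.

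\begin{claim}\label{link}
Let $x,x'\in X$ be non-adjacent, and suppose that neither dominates the class of the other. Then $\Gamma$ has a path of length $3$ from $x$ to $x'$. Moreover, either an edge joins $P(x)$ to $P(x')$, or one of $x,x'$ lies on a $4$-cycle of $\Gamma$.
\end{claim}

\begin{proof}
Take an $x,x'$-link. By assumption neither of its pairs lies in $W$, which gives the path. If both pairs meet $W$, we obtain the edge. If, say, the pair in $N(x')$ avoids $W$, then it forms a $4$-cycle of $\Gamma$ with $x'$ and a vertex of the other pair.
\end{proof}

\begin{claim}\label{pure}
Let $P$ be a class.
\begin{enumerate}[label=(\alph*)]
\item If $X_P$ meets two components of $\Gamma^\circ$, then one of the two contains a pure $P$-cycle.
\item Let $P$ be mixed. If a component $K$ has no pure $P$-cycle, and no vertex of $X_P\cap K$ lies on a $4$-cycle of $\Gamma$, then $\Gamma[X_P\cap K]$ is connected.
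\end{enumerate}
\end{claim}

\begin{proof}
If all vertices of a component of $\Gamma[X_P]$ are stable, then together with $s$ they span a pure $P$-cycle. So if (a) or (b) fails, we find two non-adjacent vertices of $X_P$ that are not stable. They contradict Claim~\ref{link}; in (b) we use that a mixed class is not an edge.
\end{proof}

Fix an end $u_i$ of each path $W_i$, and let $u_i'$ be its neighbor in $W$, if it has one. Consider a $u_i,u_j$-link, where $i\neq j$. Each of its pairs contains at most one vertex of $W$, and they do not both meet $W$. Neither pair is $S$, since the other would then lie in $W$. Up to exchanging $i$ and $j$, the link therefore contains one of the following \emph{gadgets} for $\{i,j\}$.
\begin{itemize}
\item A \emph{square} is a $4$-cycle of $\Gamma$ with two opposite vertices in $N(u_i)$ and the other two in $N(u_j)$. Each of these two \emph{sides} meets $X$.
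\item A \emph{fork} is a path $y_1yy_2$ in $\Gamma$ with $y\in N(u_i)$, $y_2\in X_P$ and $y_1\in X_P\cup S$, where $P=\{u_i',u_j\}$. We call $P$ its \emph{class}, $y$ its \emph{center}, $i$ its \emph{tail} and $j$ its \emph{head}.
\end{itemize}
The class of a fork is mixed, and its center is not in $X_P$. Consequently:
\begin{equation}\label{forkcycle}
\parbox{0.85\textwidth}{if a fork lies in a component as in Claim~\ref{pure}(b) and $y_1\in X$, then this component has a cycle with all vertices but one in $X_P$.}
\end{equation}
In particular, no gadget lies in an outer component that is a tree.

\subsection{Tree components}

\begin{lemma}\label{trees}
If some outer component is a tree, then~\eqref{goal} holds.
\end{lemma}

\begin{proof}
Let $\theta\geq1$ be the number of outer trees. For $U\subseteq X$ put $\eps(U)=e(U\cup S)-|U|$. Considering each component separately gives $\eps\geq\eps(U)-\theta$.

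Let $T$ be an outer tree, let $x_0\in T$ have degree at most $1$ in $\Gamma$, and put $P_0=P(x_0)$ and $R=X_{P_0}\setminus T$. As $x_0$ is not stable, Claim~\ref{link} shows that every vertex of $R$ is stable. Hence $\eps(R)\geq0$. Moreover, $\eps(R)\geq1$ if $ab$ is an edge or if there are two edges between $R$ and $S$.

Suppose that $T'$ is another outer tree, with a vertex $x_0'$ of degree at most $1$ in $\Gamma$. Since the vertices of $R$ are stable, $T'$ avoids $X_{P_0}$. Likewise $T$ avoids $X_{P(x_0')}$. One of $x_0,x_0'$ dominates the class of the other, and it must use its two neighbors in $W$. So $P_0$ and $P(x_0')$ are the two sides of a $4$-cycle, which is a component of $G[W]$. This cannot hold for each pair among three trees. Thus $\theta\leq2$, and if $\theta=2$ then $P_0$ meets no path $W_i$.

Call $W_i$ \emph{far} if it avoids $P_0$, and let $\mu\geq\pi-2$ be the number of far paths. Let $f(z)$ count the neighbors of $z\in X$ on far paths, and let $Z$ be the set of $z\in X\setminus T$ with $f(z)\geq1$. No vertex of $P_0$ supports the class of a vertex $z\in Z$, so $x_0$ does not dominate $P(z)$. Hence $z$ dominates $P_0$. As no vertex of a far path supports $P_0$, the vertex $z$ has at least $f(z)$ neighbors in $R\cup S$. If $z_2$ is the number of $z\in Z$ with $f(z)=2$, we obtain
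\[
\eps(R\cup Z)\geq\eps(R)+z_2+e(Z).
\]
Form a multigraph on the far paths, with one edge for each of these $z_2$ vertices, joining the paths that contain its two neighbors in $W$. If it has $c$ components, then $z_2\geq\mu-c$. A gadget for two far paths in different components cannot be a fork. It is thus a square, and it contains an edge inside $Z$. Different pairs of components give different edges, so $e(Z)\geq\binom c2\geq c-1$. Therefore
\[
z_2+e(Z)\geq\mu-1.
\]
This proves~\eqref{goal} when $\theta=2$, since then $\mu=\pi$, and also when $\theta=1$ and $\mu\geq\pi-1$.

It remains to treat $\theta=1$ and $\mu=\pi-2$, where we need a set $U$ with $\eps(U)\geq\mu$. Now $P_0$ is mixed, so every vertex of $Z$ has two neighbors in $R\cup S$, and
\[
\eps(R\cup Z)\geq\eps(R)+|Z|+e(Z).
\]
We are done if $|Z|>z_2$ or $|Z|\geq\mu$. So assume that $f=2$ on $Z$ and that some far path $W_i$ receives at most one edge from $Z$. Let $W_j$ meet $P_0$. A fork for $\{i,j\}$ would contain a vertex with $f=1$, so there is a square for $\{i,j\}$. Its side in $N(u_i)$ is, say, $\{a,z\}$ with $z\in Z$. Its other side $A$ avoids $Z$, and is completely joined to $\{a,z\}$. If $b\in A$ or $A\subseteq R$, then $\eps(R)\geq1$. Otherwise $A$ has a vertex in $X\setminus(R\cup Z)$, and adding it to $R\cup Z$ increases $\eps(R\cup Z)$ by at least $1$. In each case we reach $\mu$.
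\end{proof}

\section{Lower Bound: Discharging and Final Proof}\label{final}

By Lemma~\ref{trees}, we may assume that every outer component contains a cycle.

Call a class \emph{relevant} if it contains some $u_i$, and let $\omega(x)$ be the number of vertices $u_i$ in $P(x)$. Every vertex of $X$ in a gadget has a relevant class. A relevant class $P$ has at most one supporter in $W$, so a vertex of an outer component that dominates $P$ has a neighbor in $X_P$. By Claim~\ref{link}, the sets of relevant classes occurring in the outer components are therefore nested.

If an outer component has only one relevant class $P$, then any gadget in it is a square for a pair $\{i,j\}$ with $P=\{u_i,u_j\}$. By nestedness, at most one pair $\{i,j\}$ arises in this way. Let $K_1,\dots,K_\kappa$ be the outer components with at least two relevant classes. Put $L=K_0\cup\dots\cup K_\kappa$ and $\rho=\sum_{l=0}^\kappa\rho(K_l)$. If $N$ pairs $\{i,j\}$ have a gadget in $L$, then
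\begin{equation}\label{setup}
N\geq\binom\pi2-1\qquad\text{and}\qquad\eps\geq\rho-\kappa.
\end{equation}
Fix one gadget in $L$ for each of these $N$ pairs. From now on, squares and forks are the fixed ones. We will prove that $N\leq5(\rho-\kappa)+3$.

\subsection{Loose classes}

A cycle in $K_0$, other than the loop, is \emph{short} if its vertices in $X$ have at most four classes. A cycle in $K_l$ with $l\geq1$ is \emph{short} if it has length four or its vertices have at most two classes. Pure cycles in $L$ are short. So is the cycle obtained from a $4$-cycle of $\Gamma$ in $L$, which becomes a triangle if it uses $ab$.

The class $P$ of a fork is \emph{loose} if no short cycle meets $X_P$. Let $\lambda$ be the number of loose classes. Let $\varphi$ be the number of pairs $(P,K_l)$, with $0\leq l\leq\kappa$, such that $P$ is relevant and $K_l$ contains a pure $P$-cycle.

\begin{claim}\label{loose}
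We have $\lambda\leq3$. If $\kappa\geq1$, then $\varphi\geq2(\kappa-1)+\min\{\lambda,2\}$.
\end{claim}

\begin{proof}
Let $P$ be loose. By~\eqref{forkcycle}, its fork has $y_1\in S$. So the fork lies in $K_0$, and its center is $s$ or a neighbor of $s$. By Claim~\ref{pure}, $X_P\cap K_0$ is connected and $X_P$ avoids $K_1,\dots,K_\kappa$.

Take two loose classes $P=\{u_i',u_j\}$ and $P'=\{u_k',u_l\}$. Let $y,y'$ be the centers of their forks, and let $x\in X_P$ and $x'\in X_{P'}$ be ends of these forks. We show that $i=l$ or $k=j$. Suppose not. Then no edge joins $P$ to $P'$. By Claim~\ref{link} and symmetry, we may assume that $x'$ is adjacent to $x$ or dominates $P$. In both cases $x'$ has a neighbor in $X_P$.

The set $D=\{s,y,y',x'\}$ is connected in $\Gamma^\circ$. It avoids $X_P$ because $k\neq j$, and $y\neq x'$ because $i\neq l$. There are thus two distinct edges between the connected sets $X_P\cap K_0$ and $D$. They lie on a short cycle meeting $X_P$, a contradiction.

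It follows that the loose classes have distinct tails and distinct heads. Given one with tail $i$ and head $j$, every other has head $i$ or tail $j$. Hence $\lambda\leq3$.

Now let $\kappa\geq1$. By nestedness, two relevant classes $Q_1,Q_2$ occur in all of $K_1,\dots,K_\kappa$. Let $P$ and $x$ be as above. No vertex of $K_1$ dominates $P$, so $x$ dominates both $Q_1$ and $Q_2$. Therefore $Q_h$ occurs in $K_0$, unless a vertex of $P$ supports it. In the latter case $Q_h=N(u_i')\cap W\subseteq W_i$. So at least one of $Q_1,Q_2$ occurs in $K_0$ if $\lambda=1$. Both do if $\lambda\geq2$, since the tails are distinct. Claim~\ref{pure}(a) now gives the bound on $\varphi$.
\end{proof}

\subsection{The discharging rules}

Each of the $N$ pairs starts with charge $1$. An \emph{$X$-edge} is an edge with both ends in $X$.
\begin{itemize}
\item[(D3)] A pair whose gadget is a square divides its charge equally among the $X$-edges of the square. There are one, two or four of these.
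\item[(D4)] A pair whose gadget is a fork gives its charge to the class of the fork.
\end{itemize}
An $X$-edge $xy$ lies in the squares of at most $\omega(x)\omega(y)$ pairs. A class receives charge from at most one pair, and only if it is mixed and contains exactly one $u_i$. So the class of $x$ holds at most $2-\omega(x)$.

We now list cycles of $L$ in the following order: one pure cycle for each of the $\varphi$ pairs $(P,K_l)$; the squares with one $X$-edge; those with two; those with four; and finally all short cycles.
\begin{itemize}
\item[(D5)] Each listed cycle in turn collects all the charge remaining on its edges and on the classes of its vertices.
\end{itemize}
A listed cycle is \emph{active} if it is one of the first $\varphi$ or collects positive charge. Each active cycle has an edge that lies on no earlier cycle. The active cycles are thus independent in the cycle space, and there are at most $\rho$ of them. Only the loose classes retain their charge.

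\begin{claim}\label{load}
A pure cycle collects at most $1$, and every cycle collects at most $5$.
\end{claim}

\begin{proof}
A class $P$ and the edges inside $X_P$ receive charge from at most one pair, namely that of the two paths meeting $P$. This proves the first statement. When the short cycles are reached, no charge remains on edges, so each collects at most $4$.

When a square with $h$ $X$-edges is reached, an $X$-edge $xy$ holds at most $\omega(x)\omega(y)/h$, because the squares with fewer $X$-edges have already been processed. On a square, $\omega$ takes values in $\{1,2\}$. If $h=1$, with values $\omega,\omega'$, the square collects at most
\[
\omega\omega'+4-\omega-\omega'\leq4.
\]
If $h=2$, with values $\omega_1,\omega,\omega_2$ along its path in $X$, it collects at most
\[
\tfrac12\omega(\omega_1+\omega_2)+6-\omega-\omega_1-\omega_2\leq4.
\]
If $h=4$, let $\sigma_1,\sigma_2\in\{2,3,4\}$ be the sums of $\omega$ over the two sides. The square collects at most
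\begin{equation}\label{five}
\tfrac14\sigma_1\sigma_2+8-\sigma_1-\sigma_2=4+\tfrac14(4-\sigma_1)(4-\sigma_2)\leq5.
\end{equation}
\end{proof}

We conclude that
\begin{equation}\label{count}
N\leq5\rho-4\varphi+\lambda.
\end{equation}
One case requires a slightly better estimate.

\begin{claim}\label{last}
If $\kappa=1$ and $\varphi=\lambda=0$, then $N\leq5\rho-2$.
\end{claim}

\begin{proof}
Suppose that $N\geq5\rho-1$. Then there are exactly $\rho$ active cycles, and each collects at least $4$. Those in $K_1$ form a basis of its cycle space, and they all have length four.

These cycles are pairwise edge-disjoint. Indeed, if a square shares an edge with an earlier cycle, and its two other vertices have values $\omega,\omega'$, then it collects at most
\[
\tfrac14(2\omega+\omega\omega'+2\omega')+4-\omega-\omega'<4.
\]
A $4$-cycle from the last part of the list would collect at most $2$ in this situation. It follows that $K_1$ is bipartite and that all its cycles are active.

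Let $C$ be a cycle in $K_1$. At most one of its vertices has a class that is not mixed. For a square this holds because each such vertex lowers the bound in~\eqref{five} by $1$. Otherwise $C$ collects from four classes of forks. So $C$ has opposite vertices $x,x'$ whose classes are mixed and relevant. Since $K_1$ is bipartite, Claim~\ref{link} lets us assume that $x'$ dominates $P=P(x)$. Thus $x'$ has two neighbors in $X_P$, both different from $x$.

As $\varphi=0$, the graph $\Phi=\Gamma[X_P\cap K_1]$ is a forest. Its vertices of degree at most $1$ are not stable, so by Claim~\ref{link} each side of the bipartition contains at most one of them. Since $\Phi$ has at least three vertices, it is connected.

Some vertex $z\notin X_P$ has two neighbors in $\Phi$. We may take $z=x'$ if $x'\notin X_P$, and otherwise a vertex of $C$ outside $X_P$. Hence $K_1$ has a cycle whose only vertex outside $X_P$ is $z$. This cycle is active. It collects at most $1$ from $P$ and the edges inside $X_P$, at most $\omega(z)$ from the two edges at $z$, and at most $2-\omega(z)$ from $P(z)$. The total is less than $4$, a contradiction.
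\end{proof}

\begin{proof}[Proof of Theorem~\ref{k33}]
We first check that $N\leq5(\rho-\kappa)+3$. By~\eqref{count}, it suffices to have $4\varphi-\lambda\geq5\kappa-3$. We use Claim~\ref{loose} throughout.

\textbf{Case 1:} $\kappa=0$. The inequality holds because $\lambda\leq3$.

\textbf{Case 2:} $\kappa\geq1$ and $\lambda\geq1$. Then $4\varphi-\lambda\geq8(\kappa-1)+3\geq5\kappa-3$.

\textbf{Case 3:} $\kappa\geq1$ and $\lambda=0$. If $\kappa\geq2$, then $4\varphi\geq8(\kappa-1)\geq5\kappa-3$. If $\kappa=1$ and $\varphi\geq1$, the inequality is immediate. If $\kappa=1$ and $\varphi=0$, Claim~\ref{last} gives the bound on $N$ directly.

Now~\eqref{setup} yields $\binom\pi2\leq5\eps+4$. If $\eps\leq\pi-4$, this implies $\pi^2-11\pi+32\leq0$, which is false for every real $\pi$. So~\eqref{goal} holds, and $e(G)\geq3n-9$. Lemma~\ref{constructions} supplies the matching upper bound.
\end{proof}

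\end{document}
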